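\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Threads and non-essential vertices of a prime graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph is prime if every cut with two or more vertices on each side has cut-rank at least $2$.
  A vertex can be removed in three ways to form a vertex-minor, and it is non-essential if two or more of the results are prime.

  Strengthening a theorem of Allys, Kim and Oum showed that a prime graph on four or more vertices that is not locally equivalent to a cycle has at least two non-essential vertices.
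  We give a short, self-contained proof.
  It takes a longest path with internal vertices of degree $2$ among all locally equivalent graphs, and it needs only one submodular inequality.
  The same argument yields their description of the prime graphs with at most two non-essential vertices.
\end{abstract}

\section{Introduction}

By a theorem of Tutte~\cite{Tutte1961}, the wheels are the only simple $3$-connected graphs in which no edge can be deleted or contracted to leave a simple $3$-connected graph.
Oxley and Wu~\cite{Oxley2000a,Oxley2000b} found two such edges in all other simple $3$-connected graphs and described the graphs having only two.
This paper gives simpler proofs of the corresponding results for vertex-minors.

All graphs below are finite and simple.
The \emph{local complementation} at a vertex $v$ of a graph $G$ complements the subgraph induced on the neighbors of $v$, and $G*v$ denotes the result.
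Graphs related by a sequence of these operations are \emph{locally equivalent}.
The three \emph{reductions} of $G$ at $v$ are
\[
  G\setminus v,\qquad G*v\setminus v,\qquad G/v:=G*v*w*v\setminus v,
\]
where $w$ is any neighbor of $v$; if there is none, then $G/v:=G\setminus v$.

The \emph{cut-rank} $\rho_G(X)$ of $X\subseteq V(G)$ is the rank over $\GF(2)$ of the $X\times(V(G)-X)$ submatrix of the adjacency matrix.
A \emph{split} is a partition $(A,B)$ of $V(G)$ with $|A|,|B|\ge2$ and $\rho_G(A)\le1$, and graphs without splits are \emph{prime}.
We call $v$ \emph{essential} if at least two of the three reductions at $v$ have a split, and \emph{non-essential} otherwise.

Bouchet~\cite{Bouchet1987} proved that a prime graph on six or more vertices has a prime reduction.
Allys~\cite{Allys1994} found one non-essential vertex under the hypotheses of the following theorem, and Kim and Oum found a second.

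\begin{theorem}[Kim and Oum~{\cite[Theorem~1.1]{KimOum}}]\label{thm:two}
  Let $G$ be a prime graph with $|V(G)|\ge4$.
  If $G$ is not locally equivalent to a cycle, then at least two vertices of $G$ are non-essential.
\end{theorem}

They also determined when there is no third.
Write $\Theta$ for the class of graphs formed by two or more internally-disjoint paths from a vertex $s$ to another vertex $t$, where no vertex is adjacent to both $s$ and~$t$.

\begin{theorem}[Kim and Oum~{\cite[Theorem~1.5]{KimOum}}]\label{thm:three}
  Let $G$ be a prime graph with $|V(G)|\ge4$.
  Then at most two vertices of $G$ are non-essential if and only if some graph in $\Theta$ is locally equivalent to $G$.
\end{theorem}

We derive both from the next statement.
A \emph{thread} of a graph is a path on at least three vertices whose internal vertices have degree $2$ in the graph.
Its ends may be adjacent.

\begin{theorem}\label{thm:thread}
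  Let $G$ be a prime graph with $|V(G)|\ge4$ that is not locally equivalent to a cycle, and let $v$ be an essential vertex of $G$.
  Then some graph locally equivalent to $G$ has a thread through $v$ whose two ends are non-essential in $G$.
\end{theorem}

The plan of growing a path-like structure until its ends are non-essential comes from the fans of Tutte and of Oxley and Wu.
Kim and Oum carry it out with tight paths of triangles in an isotropic system, and Theorem~\ref{thm:thread} takes the place of their Theorem~1.10.
Their proof of Theorem~\ref{thm:two} imports three lemmas of Allys on triangles, analyzes how a triangle can meet a tight path, with exceptions for the cycles of lengths $5$ and $6$, and reconstructs a cycle from a tight path that closes up~\cite[Section~4]{KimOum}.

Two observations let us avoid these steps.
First, we keep the structure in the form of a thread while it grows.
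The exceptional case is then immediate, since a thread missing at most one vertex exhibits a cycle (Lemma~\ref{lem:cycle}).
Second, Allys's analogue of Tutte's triangle lemma~\cite[Lemma~4.7]{KimOum} is unnecessary.
We move a split from one end of a three-vertex thread to the other, so that we only ever compare splits of reductions at the same vertex (Lemma~\ref{lem:short}).
For Theorem~\ref{thm:three}, we also do not need the decomposition into five types of hypergraphs in~\cite[Theorem~4.18]{KimOum}.

We assume only elementary linear algebra, but the basic tools are not new.
Our vectors are the columns of Traldi's representation of the isotropic matroid~\cite{Traldi2015,BrijderTraldi2016}, which is equivalent to Bouchet's isotropic system~\cite{Bouchet1988}.
The submodularity argument is that of Bixby~\cite{Bixby1982}, as adapted by Allys~\cite{Allys1994} and Oum~\cite{Oum2005,Oum2023}.
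Threads are close to the handles in the thesis of Geelen~\cite{Geelen1996}, which contains another proof of the pivot-minor form of Allys's theorem.
An extremal choice of a vertex sequence over a whole equivalence class of graphs is made by Oum in~\cite[Section~3]{Oum2023}.
We do not revisit the results on pivot-minors that are deduced from Theorems~\ref{thm:two} and~\ref{thm:three} in~\cite{KimOum}.

Section~\ref{sec:pre} sets up the linear algebra and Section~\ref{sec:sides} applies it to splits of reductions.
Section~\ref{sec:threads} contains the proofs of Theorems~\ref{thm:thread} and~\ref{thm:two}, and Section~\ref{sec:theta} the proof of Theorem~\ref{thm:three}.

\section{Preliminaries}\label{sec:pre}

Let $G=(V,E)$ be a graph and let $n:=|V|$.
We write $G-Y$ for the graph obtained by deleting a set $Y$ of vertices, and $\spn{\cdot}$ for the linear span over $\GF(2)$.

\paragraph*{Prime graphs}
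Distinct vertices $u$ and $v$ are \emph{twins} if they have the same neighbors in $V-\{u,v\}$.

\begin{lemma}\label{lem:prime}
  If $G$ is prime and $n\ge4$, then $G$ has minimum degree at least $2$, it has no twins, and $n\ge5$.
\end{lemma}
\begin{proof}
  A pair of twins has cut-rank at most $1$, and so does a pair containing a vertex and all its neighbors.
  A graph on four vertices with minimum degree at least $2$ is the complement of a possibly empty matching, so it has twins.
\end{proof}

\paragraph*{Local complementation as a change of coordinates}
For $v\in V$, let $e_v\in\GF(2)^V$ be the unit vector at $v$ and let $a_v$ be the incidence vector of the set of neighbors of $v$.
Put
\[
  W_v:=\spn{e_v,a_v}\qquad\text{and}\qquad W_X:=\sum_{v\in X}W_v\quad\text{for }X\subseteq V.
\]
If $X$ and $Y$ are disjoint subsets of $V$, then factoring out the unit vectors at $X\cup Y$ gives
\begin{equation}\label{eq:dim}
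  \dim\bigl(W_X+\spn{e_v:v\in Y}\bigr)=|X|+|Y|+\rho_{G-Y}(X).
\end{equation}
In particular, $\dim W_X=|X|+\rho_G(X)$.

Let $w\in V$, and use primes for the vectors and spaces of $G*w$.
Then $a'_v=a_v+a_w+e_v$ if $vw\in E$, and $a'_v=a_v$ otherwise.
The linear map $x\mapsto x+x(w)a_w$ is an involution of $\GF(2)^V$ because $a_w(w)=0$, and it acts as follows:
\begin{equation}\label{eq:rules}
  e_v\mapsto e_v\ \ (v\ne w),\qquad
  e_w+a_w\mapsto e_w,\qquad
  a_v\mapsto
  \begin{cases}
    e_v+a'_v&\text{if }vw\in E,\\
    a'_v&\text{otherwise.}
  \end{cases}
\end{equation}
Hence it maps $W_v$ onto $W'_v$ for every $v$.
It follows that locally equivalent graphs have the same cut-rank function.
\emph{Whenever we apply local complementations, we carry all vectors along by these maps.}

The next lemma is a form of Bouchet's results on fundamental graphs~\cite{Bouchet1988}; see also~\cite{BrijderTraldi2016}.

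\begin{lemma}\label{lem:basis}
  Let $I\subseteq V$ and let $z_v\in W_v$ for $v\in I$ be linearly independent.
  Then some sequence of local complementations carries $z_v$ to $e_v$ for all $v\in I$.
\end{lemma}
\begin{proof}
  Let $J:=\{u\in I:z_u=e_u\}$ and let $v\in I-J$.
  If $z_v=e_v+a_v$, then locally complement at $v$.
  If $z_v=a_v$, then $v$ has a neighbor $w\notin J$ by independence, and we locally complement at $w$ and then at~$v$.
  By~\eqref{eq:rules}, this carries $z_v$ to $e_v$ and fixes $e_u$ for all $u\in J$.
  Repeat until $J=I$.
\end{proof}

\paragraph*{Reductions}
Suppose that $v$ is not isolated.
We index the reductions at $v$ by the three nonzero vectors of $W_v$: for $x=e_v$, $e_v+a_v$, $a_v$, let $G_x$ be $G\setminus v$, $G*v\setminus v$, $G/v$, respectively.

\begin{lemma}[Oum~{\cite[Proposition~4.3]{Oum2005}}]\label{lem:reduction}
  Let $x\in W_v$ be nonzero and let $A\subseteq V-\{v\}$.
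  Then $\rho_{G_x}(A)=\rho_G(A)-1$ if $x\in W_A$, and $\rho_{G_x}(A)=\rho_G(A)$ otherwise.
\end{lemma}
\begin{proof}
  By~\eqref{eq:rules}, the local complementations in the definition of $G_x$ carry $x$ to $e_v$.
  So~\eqref{eq:dim} with $Y=\{v\}$ gives $\dim(W_A+\spn{x})=|A|+1+\rho_{G_x}(A)$.
  Compare this with $\dim W_A=|A|+\rho_G(A)$.
\end{proof}

\section{Splits of reductions}\label{sec:sides}

From now on, $G$ is prime and $n\ge5$; by Lemma~\ref{lem:prime}, this covers all graphs in our theorems.
We write $\rho$ for $\rho_G$.
Every pair of vertices has cut-rank $2$, and so $W_u\cap W_v=\{0\}$ whenever $u\ne v$.

For a nonzero $x\in W_v$, a \emph{side} of $x$ is either part of a split of $G_x$.
Thus sides come in complementary pairs in $V-\{v\}$, and $v$ is essential exactly when at least two vectors of $W_v$ have a side.
As $G$ is prime, Lemma~\ref{lem:reduction} shows that for $A\subseteq V-\{v\}$,
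\begin{equation}\label{eq:side}
  A\text{ is a side of }x\quad\Longleftrightarrow\quad
  2\le|A|\le n-3,\ \ \rho(A)\le2,\ \text{ and }\ x\in W_A.
\end{equation}
Consequently, local complementations preserve sides and essential vertices.

Part~\ref{it:small} below is the analogue of Bixby's lemma; compare~\cite[Lemma~4.6]{KimOum}, which is due to Allys, and~\cite[Proposition~2.6]{Oum2023}.

\begin{lemma}\label{lem:cross}
  Let $x$ and $y$ be distinct nonzero vectors of $W_v$, and let $(A,B)$ and $(C,D)$ be splits of $G_x$ and $G_y$, respectively.
  \begin{enumerate}[label=\rm(\roman*)]
    \item\label{it:meet} $y\notin W_A$, and each of $A$ and $B$ meets each of $C$ and $D$.
    \item\label{it:small} One of $A$, $B$, $C$, $D$ has size $2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \ref{it:meet} If $y\in W_A$, then $W_{A\cup\{v\}}=W_A$, and so $\rho(B)=\rho(A\cup\{v\})=\rho(A)-1\le1$, although $G$ is prime.
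  Hence $y\notin W_A$.
  Since $y$ lies in both $W_C$ and $W_D$, neither $C$ nor $D$ is contained in $A$.
  The same holds for $B$.

  \ref{it:small} We have $W_A+W_C=W_{A\cup C\cup\{v\}}$ because $x$ and $y$ span $W_v$, and we have $W_A\cap W_C\supseteq W_{A\cap C}$.
  The complement of $A\cup C\cup\{v\}$ is $B\cap D$, so taking dimensions gives
  \[
    \rho(A\cap C)+\rho(B\cap D)+1\le\rho(A)+\rho(C)\le4.
  \]
  As $G$ is prime, $A\cap C$ or $B\cap D$ has at most one vertex.
  Likewise, $A\cap D$ or $B\cap C$ has at most one vertex.
  The union of these two small sets is one of $A$, $B$, $C$, $D$.
\end{proof}

\begin{lemma}\label{lem:three}
  A vector with a side of size $3$ also has a side of size $2$.
\end{lemma}
\begin{proof}
  Let $(A,B)$ be a split of $H:=G_x$ with $|B|=3$.
  Choose $c\in A$ whose column spans the column space of the $B\times A$ submatrix of the adjacency matrix of $H$.
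  Every subset of $B$ has the same cut-rank in $H$ as in the subgraph of $H$ induced on $B\cup\{c\}$.
  This subgraph has four vertices, so it has a split by Lemma~\ref{lem:prime}.
  The part avoiding $c$ is a side of $x$ of size $2$.
\end{proof}

\section{Threads in prime graphs}\label{sec:threads}

The only nonzero vector of $W_v$ that vanishes at $v$ is $a_v$.
So for distinct vertices $v_0,\dots,v_{k+1}$ with $k\ge1$,
\begin{equation}\label{eq:thread}
  v_0v_1\dots v_{k+1}\text{ is a thread}\quad\Longleftrightarrow\quad
  e_{v_{i-1}}+e_{v_{i+1}}\in W_{v_i}\text{ for all }1\le i\le k.
\end{equation}
In particular, a thread survives any sequence of local complementations that fixes the unit vectors at its vertices.
Threads also supply sides: if $v_0\dots v_ku$ is a thread and $0\le j<k$, then
\begin{equation}\label{eq:segment}
  \{v_j,\dots,v_k\}\text{ is a side of $e_u$, provided that it has at most $n-3$ vertices.}
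\end{equation}
This follows from~\eqref{eq:side}, since only $v_j$ and $v_k$ can have neighbors outside this set and $e_u=e_{v_{k-1}}+a_{v_k}$.

We begin with the shortest and the longest threads.

\begin{lemma}\label{lem:start}
  Let $u,v,w$ be distinct vertices, and let $x\in W_u$, $y\in W_v$, $z\in W_w$ be nonzero vectors with $x+y+z=0$.
  Then some sequence of local complementations makes $uvw$ a thread and carries $x$ to~$e_u$.
\end{lemma}
\begin{proof}
  Carry the independent vectors $x$ and $z$ to $e_u$ and $e_w$ by Lemma~\ref{lem:basis}, and apply~\eqref{eq:thread}.
\end{proof}

A thread $uvw$ satisfies $e_u+a_v+e_w=0$.
So by Lemma~\ref{lem:start}, its three vertices taken in any order form a thread of some locally equivalent graph.

\begin{lemma}\label{lem:cycle}
  If a thread of $G$ misses at most one vertex, then $G$ is locally equivalent to a cycle.
\end{lemma}
\begin{proof}
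  Recall that $G$ has minimum degree at least $2$.
  If the thread misses no vertex, then its ends are adjacent and $G$ is a cycle.
  If it misses only $w$, then the neighbors of $w$ are its two ends, and $G$ or $G*w$ is a cycle.
\end{proof}

A thread $P$ is \emph{extendable} if some graph locally equivalent to $G$ has a thread whose vertex set properly contains $V(P)$.

\begin{lemma}\label{lem:extend}
  Let $P=v_0\dots v_ku$ be a thread missing at least two vertices.
  If some $x\in W_u-\{0,e_u\}$ has a side $\{v_i,w\}$ with $1\le i\le k$, then $P$ is extendable.
\end{lemma}
\begin{proof}
  Write $x=y+z$ with $y\in W_{v_i}$ and $z\in W_w$.
  The set $A:=\{v_0,\dots,v_k\}$ is a side of $e_u$ by~\eqref{eq:segment}.
  So $x\notin W_A$ by Lemma~\ref{lem:cross}\ref{it:meet}, and hence $z\notin W_A$.
  Thus $w\notin V(P)$, and $z$ is independent of the unit vectors at $V(P)$, all of which lie in $W_A$.
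  By Lemma~\ref{lem:basis}, we can fix these unit vectors and carry $z$ to~$e_w$.
  So we may assume that $x=y+e_w$.

  Now $x$ agrees with $a_u$ outside $u$, and $y$ vanishes outside $v_i$ and its two neighbors.
  Therefore $w$ is the unique neighbor of $u$ outside $P$.
  If $uv_0\notin E$, then $v_0\dots v_kuw$ is a thread.

  If $uv_0\in E$, then $y(v_0)=1$ and so $i=1$.
  By Lemma~\ref{lem:cross}\ref{it:meet}, $\{v_1,w\}$ meets the side $\{v_{k-1},v_k\}$ of $e_u$, and so $k\le2$.
  If $k=1$, then $v_0v_1uw$ is a thread of $G*v_1$.
  If $k=2$, then $G*v_1*v_2*v_1$ arises from $G$ by deleting the edge $uv_0$ and exchanging $v_1$ and $v_2$, so it has the thread $v_0v_2v_1uw$.
\end{proof}

The next two lemmas find such a side when the ends are essential.

\begin{lemma}\label{lem:long}
  Let $P=v_0\dots v_ku$ be a thread missing at least two vertices.
  If $k\ge2$ and $u$ is essential, then $P$ is extendable.
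\end{lemma}
\begin{proof}
  Note that $n\ge6$.
  Some $x\in W_u-\{0,e_u\}$ has a side, and we claim that it has one of size $2$.
  If $n=6$, this holds because $G_x$ has five vertices.
  If $n\ge7$, it follows from Lemma~\ref{lem:cross}\ref{it:small}, because $\{v_{k-2},v_{k-1},v_k\}$ is a side of $e_u$ whose complementary side has $n-4\ge3$ vertices.
  By Lemma~\ref{lem:cross}\ref{it:meet}, every side of $x$ meets $\{v_{k-1},v_k\}$, and so Lemma~\ref{lem:extend} applies.
\end{proof}

\begin{lemma}\label{lem:short}
  A thread $uvw$ whose ends are both essential is extendable.
\end{lemma}
\begin{proof}
  We claim that some vector in $W_u-\{0,e_u\}$ or in $W_w-\{0,e_w\}$ has a side of size $2$.
  Choose $x\in W_u-\{0,e_u\}$ such that $G_x$ has a split $(A,B)$.
  Since $\{v,w\}$ is a side of $e_u$, we may assume by Lemma~\ref{lem:cross}\ref{it:meet} that $v\in A$ and $w\in B$.
  If $|B|\le3$, then the claim holds by Lemma~\ref{lem:three}.
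  Otherwise, both parts of the partition
  \[
    (A\cup\{u\},\ B-\{w\})
  \]
  of $V-\{w\}$ have at least three vertices.
  They are sides of $e_w$ by~\eqref{eq:side}, because $\rho(A\cup\{u\})=\rho(B)\le2$ and $e_w=e_u+a_v\in W_{A\cup\{u\}}$.
  As $w$ is essential, a second vector of $W_w$ has a side, and it has one of size $2$ by Lemma~\ref{lem:cross}\ref{it:small}.
  This proves the claim.

  By symmetry, assume that a vector in $W_u-\{0,e_u\}$ has a side $S$ of size $2$.
  By Lemma~\ref{lem:cross}\ref{it:meet}, $S$ contains $v$ or $w$.
  If $v\in S$, then apply Lemma~\ref{lem:extend}.
  If $w\in S$, then first use Lemma~\ref{lem:start} to make $wv$ the far edge of a thread $vwu$ while fixing $e_u$, and apply Lemma~\ref{lem:extend} to that thread.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thread}]
  By Lemma~\ref{lem:cross}\ref{it:small}, some nonzero $y\in W_v$ has a side $\{u,w\}$.
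  Then $y=x+z$ with $x\in W_u$ and $z\in W_w$, and $x,z\ne0$ because $W_v$ meets $W_u$ and $W_w$ trivially.
  By Lemma~\ref{lem:start}, $v$ lies on a thread of a graph locally equivalent to $G$.

  Among all threads containing $v$ in all such graphs, choose a longest one $P$.
  It is not extendable, and it misses at least two vertices by Lemma~\ref{lem:cycle}.
  If $P$ has at least four vertices, then both of its ends are non-essential by Lemma~\ref{lem:long}.
  If $P$ has three vertices, then we can reorder them freely.
  So no two of them are essential by Lemma~\ref{lem:short}, and we place $v$ in the middle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  If no vertex is essential, then there is nothing to prove.
  Otherwise, Theorem~\ref{thm:thread} provides two non-essential vertices.
\end{proof}

\section{Prime graphs with exactly two non-essential vertices}\label{sec:theta}

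When only two vertices are non-essential, the threads of Theorem~\ref{thm:thread} can be realized in a single graph.

\begin{proposition}\label{prop:union}
  Suppose that $G$ is not locally equivalent to a cycle and that $s$ and $t$ are its only non-essential vertices.
  Then $G$ is locally equivalent to a graph formed by internally-disjoint threads from $s$ to $t$ and possibly the edge $st$.
\end{proposition}
\begin{proof}
  For each $v\in V-\{s,t\}$, Theorem~\ref{thm:thread} gives a graph $H_v$ locally equivalent to $G$ with a thread $P_v$ from $s$ to $t$ through $v$.
  We may assume that $G$ is one of these graphs.
  Let $\varphi_v$ be the linear map given by a sequence of local complementations from $G$ to $H_v$.
  In each of these graphs, $e_s$ has a side by~\eqref{eq:segment}, and no other vector of $W_s$ does because $s$ is non-essential.
  So $\varphi_v$ fixes $e_s$, and similarly $e_t$.

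  By~\eqref{eq:dim}, the graphs $G-\{s,t\}$ and $H_v-\{s,t\}$ therefore have the same cut-rank function.
  The vertex sets of the components of a graph are its minimal nonempty sets of cut-rank $0$.
  Hence the internal vertices of $P_v$, which form a component of $H_v-\{s,t\}$, also form a component of $G-\{s,t\}$.
  Choose one path $P_v$ for each component, and let $z_u:=\varphi_v^{-1}(e_u)$ for all vertices $u$ of that path.
  This defines a single vector $z_u\in W_u$ for each $u\in V$.

  If $p,u,q$ are consecutive on a chosen path, then $W_u=\spn{z_u,\,z_p+z_q}$.
  As $z_s=e_s$ and $z_t=e_t$, the $n$ vectors $z_u$ span every unit vector, and so they are independent.
  Carry each $z_u$ to $e_u$ by Lemma~\ref{lem:basis}.
  By~\eqref{eq:thread}, all chosen paths are threads of the resulting graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
  For the backward direction, we may assume that $G\in\Theta$, with paths from $s$ to $t$.
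  A vertex $v\notin\{s,t\}$ is the middle of a three-vertex thread, so $a_v$ has a side by~\eqref{eq:side}.
  It has a neighbor outside $\{s,t\}$, so it is also an end of a three-vertex thread, and $e_v$ has a side by~\eqref{eq:segment}.
  Thus $v$ is essential.

  For the forward direction, we may assume that $G$ is not locally equivalent to a cycle, since cycles of length at least $5$ belong to $\Theta$.
  By Theorem~\ref{thm:two}, $G$ has exactly two non-essential vertices $s$ and $t$, and we may assume that $G$ has the form given in Proposition~\ref{prop:union}.
  As $s$ has degree at least $2$, it remains to exclude a thread $sct$.

  Suppose that there is one.
  The other threads from $s$ to $t$ have length at least $3$ because $G$ has no twins, and there are at least two of them by Lemma~\ref{lem:cycle}.
  Since $c$ is essential, some $H\in\{G\setminus c,\ G*c\setminus c\}$ has a split $(A,B)$.
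  The graph $H$ consists of these other threads and possibly the edge $st$, so it is $2$-connected.
  Hence the edges between $A$ and $B$ form a complete bipartite graph $K$ with at least two vertices in each part.
  A $4$-cycle of $K$ must consist of the edge $st$ and a thread $spqt$.
  As $p$ and $q$ have degree $2$ and lie in different parts, $K$ equals this $4$-cycle.
  But $s$ and $t$ also lie in different parts, and another thread of $H$ joins them without using an edge of $K$.
  This is a contradiction.
\end{proof}

\end{document}
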